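\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Secant lines on singular contact varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{set}[thm]{Setting}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\SL}{SL}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Omin}{O_{\min}}

\begin{document}

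\begin{abstract}
We prove an analogue of the LeBrun--Salamon conjecture for a class of singular Fano contact varieties of arbitrary dimension. Call a component of the singular locus \textit{ordinary} if the transversal singularity along it is the closure of a minimal nilpotent orbit. We show that a single line which meets the singular locus transversally, in two points of ordinary components, forces the variety to be a projectivized nilpotent orbit closure up to finite quasi-\'etale covers. No vector fields and no sections of the contact line bundle are assumed to exist. If all singularities are ordinary and are not quotient singularities, we obtain the complete list of varieties with such a line: joins of two adjoint varieties, two classical series, and three varieties of types $E_6$, $E_7$, $E_8$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The conjecture of LeBrun and Salamon \cite{LS94}, in its complex form, says that a Fano contact manifold is an adjoint variety, i.e.~the projectivized minimal nilpotent orbit of a simple Lie algebra. Beauville \cite{Bea98} proved it under the assumptions that the contact line bundle has enough sections and that the group of contact automorphisms is reductive. The missing sections were constructed only recently, by OpenAI \cite{OAI26} and by Hu, Liu and Wan \cite{HLW26}. Fu \cite{Fu26} gives an account of these proofs and of their relation to the twistor conics of Wi\'sniewski \cite{Wis00}.

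The other nilpotent orbits lead to singular varieties. \'Smiech \cite{Smi22} introduced contact varieties with rational singularities and observed that normalizations of projectivized nilpotent orbit closures are Fano examples. He showed that in dimension three there is only one singular Fano contact variety, and that it comes from a nilpotent orbit. He left open whether this singular version of the LeBrun--Salamon conjecture holds in higher dimensions. Since then Odaka \cite{Oda26} has constructed hyperk\"ahler cone metrics on symplectic singularities, which include the cones over Fano contact varieties, and Kwon \cite{Kwo26} has studied lines on the known examples. We do not know of a published classification of singular Fano contact varieties beyond dimension three.

The proofs in the smooth case do not apply as they stand. They extend a two-point tensor across conics which degenerate to a pair of lines, and the cancellation of its pole uses that the two lines meet at a smooth point.

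\subsection{Overview}
We consider the simplest transversal singularities, the cones over adjoint varieties, and call them ordinary (Definition~\ref{defn.ordinary}). A \textit{secant line} is a line which meets the singular locus transversally in two points of ordinary components (Definition~\ref{defn.secant}). Our main result is that a Fano contact variety containing one secant line has a finite quasi-\'etale cover which also covers the projectivized closure of the orbit of a sum of two orthogonal long root vectors (Theorem~\ref{thm.main}). For ordinary singularities which are not quotient singularities this gives a full classification (Theorem~\ref{thm.list}). As a consequence, the indecomposable varieties on the list are recognized by the normal bundle of the singular locus along a single line (Corollary~\ref{cor.local}).

The proof takes the sections of the contact line bundle from the singular locus, where they exist by the smooth theorem. A secant line moves in a Lagrangian family which covers the variety (Proposition~\ref{prop.lagrangian}). This is a version of the Legendrian property of contact lines, known from \cite{KPSW} and \cite{Keb01}. We then interpolate sections linearly along the secant lines (Proposition~\ref{prop.interpolation}), in the spirit of the classical relation between secant varieties and linear normality \cite{Zak93}. The result is multi-valued, and the main point is to show that it has no branch divisor. In the smooth case the corresponding step uses a descent argument of Hwang along lines, see \cite[Section~3]{Fu26}. Our argument runs along twistor conics contained in the singular locus (Lemma~\ref{lem.descent} and Proposition~\ref{prop.etale}).

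We do not prove the singular conjecture in general. The existence of a secant line is a hypothesis, and we do not treat lines through deeper singularities.

\subsection{Notation and conventions}
We work over $\C$. As in \cite[Def.~2.1]{Smi22}, a \textit{contact variety} is a variety $X$ with rational singularities, together with a line bundle $L$ and an $L$-valued contact form on the smooth locus. It is \textit{Fano} if it is projective and $L$ is ample. We write $\dim X=2m-1$, so that $-K_X=mL$. The total space of $L^*$ without the zero section is denoted by $X^\bullet$. It is a symplectic variety whose form $\omega$ has weight one \cite[Thm~2.5]{Smi22}, and sections of $L$ are functions of degree one on it. The letter $\omega$ also denotes the form on any symplectic leaf or nilpotent orbit. A \textit{line} is a rational curve of $L$-degree one. A finite morphism is \textit{quasi-\'etale} if it is \'etale in codimension one. Semisimple Lie algebras are identified with their duals, and type $C$ includes $A_1$ and $B_2$.

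\section{Ordinary singularities and lines}

We first fix the facts about minimal orbits that we use. Let $\g$ be simple and $\alpha$ a long root. The orbit $\Omin(\g)$ of $e_\alpha$ has even dimension $2d$, its closure is normal, and it is simply connected unless $\g$ has type $C$. In type $C$ its closure is $\C^{2d}/\pm1$ \cite{CM93}. Its intersection with the nilradical of a Borel subalgebra has dimension $d$ \cite[Thm~3.3.7]{CG97}. The coroot $\alpha^\vee$ defines a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$. The stabilizer of $[e_\alpha]$ has Lie algebra $\g_0\oplus\g_1\oplus\g_2$, and $[\g,e_\alpha]=\C\alpha^\vee\oplus\g_1\oplus\g_2$.

The lines through a point of the adjoint variety $Z=\p(\Omin(\g))$, if there are any, form a family of dimension $d-2$. The curve $\SL_2(\alpha)\cdot[e_\alpha]$ and its translates will be called \textit{twistor conics}. For such a curve $C$ we have
\begin{equation}\label{eqtn.conic}
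L_{|C}\simeq\cO(2),\qquad TZ_{|C}\simeq\cO(2)\oplus\cO(1)^{\oplus(2d-2)},
\end{equation}
see \cite[Section~2]{Fu26}. We will use the smooth classification in the following form. In dimension one it is trivial.

\begin{thm}[\cite{OAI26}, \cite{HLW26}, see also \cite{Fu26}]\label{thm.smooth}
A smooth Fano contact variety is isomorphic, with its contact structure, to the adjoint variety of a simple Lie algebra.
\end{thm}

\begin{defn}\label{defn.ordinary}
Let $X$ be a contact variety and $\h$ a simple Lie algebra. A connected component $Z$ of $X_{sing}$ is \textit{ordinary of type} $\h$ if at every point over $Z$ the analytic germ of $X^\bullet$ is Poisson isomorphic to the germ of $\C^{2d}\times\overline{\Omin(\h)}$ at the origin. We write $\dim\Omin(\h)=2c$, so that $m=c+d$.
\end{defn}

By a theorem of Beauville \cite{Bea00}, closures of minimal orbits are the only isolated symplectic singularities with smooth projectivized tangent cone, which explains the name. They are quotient singularities only in type $C$.

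\begin{prop}\label{prop.basic}
Let $Z$ be an ordinary component of type $\h$ on a Fano contact variety $X$, with ideal sheaf $I$, and put $N=(I/I^2)^*$.
\begin{enumerate}
\item $Z$ is the adjoint variety of the simple Lie algebra $H^0(Z,L)$, and $\dim Z=2d-1$.
\item The blow-up of $Z$ is smooth along its exceptional divisor $E$, which has discrepancy $c-1$.
\item $\h_Z=I/I^2\otimes L$ is a bundle of Lie algebras with fiber $\h$. It is self-dual, it has trivial determinant, and $N\simeq\h_Z\otimes L$. The normal cone of $Z$ is the union of the closures of the minimal orbits in the fibers.
\end{enumerate}
\end{prop}
\begin{proof}
$Z$ is smooth, and it is a contact manifold with contact line bundle $L_{|Z}$ by \cite[Thm~2.6]{Smi22}. So (1) follows from Theorem~\ref{thm.smooth}. Claim (2) is the adjunction formula for the cone over an adjoint variety. Since $I$ is a Poisson ideal, the Poisson bracket induces an $\cO_Z$-linear bracket on $\h_Z$. Its fibers and the normal cone are read off from the local model. The Killing form makes $\h_Z$ self-dual, and the Picard group of $Z$ has no torsion.
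\end{proof}

\subsection{Secant lines}

\begin{defn}\label{defn.secant}
A line on $X$ is \textit{a secant line} if the scheme-theoretic preimage of $X_{sing}$ on its normalization consists of two reduced points, whose images are distinct points of ordinary components $Z_+$ and $Z_-$. We allow $Z_+=Z_-$.
\end{defn}

\begin{exa}\label{exa.list}
Let $\alpha,\beta$ be orthogonal long roots of a semisimple Lie algebra and let $O$ be the orbit of $e_\alpha+e_\beta$. We single out the following cases.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Lie algebra & orbit $O$ & type of the singularities\\ \hline
$\g_+\oplus\g_-$, no factor of type $C$ & $\Omin(\g_+)\times\Omin(\g_-)$ & $\g_-$ and $\g_+$\\ \hline
$\mathfrak{sl}(n)$, $n\ge5$ & $[2^2,1^{n-4}]$ & $\mathfrak{sl}(n-2)$\\ \hline
$\mathfrak{so}(n)$, $n\ge10$ & $[2^4,1^{n-8}]$ & $\mathfrak{so}(n-4)$\\ \hline
$E_6$, $E_7$, $E_8$ & $2A_1$ & $A_5$, $D_6$, $E_7$\\ \hline
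\end{tabular}
\end{center}
In the first row $\g_\pm$ are simple, and $\p(\overline O)$ is the join of two adjoint varieties. In every case the normalization of $\p(\overline O)$ is a Fano contact variety \cite[Prop.~2.9]{Smi22}. Its singularities are ordinary, of the listed types \cite{KP81,KP82,FJLS17}, and the line through $[e_\alpha]$ and $[e_\beta]$ is a secant line.
\end{exa}

A \textit{parametrized line} is a morphism $\varphi\colon\C^2\setminus\{0\}\to X^\bullet$ which is homogeneous of degree one. We always parametrize a secant line so that
\[
x_+=\varphi(1,0)\in Z_+^\bullet,\qquad x_-=\varphi(0,1)\in Z_-^\bullet,
\]
and we put $y=\varphi(1,1)$. Its \textit{leading term} is the element $s$ of the fiber of $\h_{Z_+}^*\simeq\h_{Z_+}$ at $[x_+]$ given by
\[
s(u)=\frac{d}{dt}\Big|_{t=0}u(\varphi(1,t)),\qquad u\in I\otimes L.
\]
It lies in the minimal orbit of that fiber.

\begin{lem}\label{lem.forms}
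On a smooth family of parametrized secant lines we have
\[
y^*\omega=x_+^*\omega+x_-^*\omega.
\]
If $x_+$ is constant on the family, then moreover $s^*\omega=x_-^*\omega$.
\end{lem}
\begin{proof}
The family lifts to the blow-up of $Z_+\cup Z_-$. The form of a minimal orbit extends to the blow-up of the vertex, and it restricts to zero on the exceptional divisor. Hence $\omega$ extends to the blow-up of $X^\bullet$, and on the exceptional divisor it is pulled back from $Z_\pm^\bullet$. So the form $\varphi(a,b)^*\omega$ on the base of the family depends holomorphically on $(a,b)\in\C^2\setminus\{0\}$. It is homogeneous of degree one, hence linear:
\[
\varphi(a,b)^*\omega=a\,x_+^*\omega+b\,x_-^*\omega .
\]
If $x_+$ is constant, then in the local model $\varphi(1,t)=(x_++O(t),\,t\,s_t)$ with $s_0=s$. Therefore $t\,x_-^*\omega=t\,s^*\omega+O(t^2)$.
\end{proof}

\subsection{Cones over twistor conics}
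Let $Z$ be an ordinary component, $\Gamma$ a smooth connected projective curve and $\nu\colon\Gamma\to Z$ a morphism. Consider a family of lines over $\Gamma$ with two disjoint sections, such that the first section is mapped to $Z$ by $\nu$ and the second is contracted to a point $[v]$, where $v\in X^\bullet$. We call it \textit{a cone over $\nu$ with vertex $v$}. Its members need not be secant lines.

For $p\in\Gamma$ and $x\in Z^\bullet$ over $\nu(p)$, the line over $p$ has a unique parametrization $\varphi_{p,x}$ which is compatible with the two sections and sends $(1,0)$ to $x$ and $(0,1)$ to $v$. The point $[\varphi_{p,x}(1,t)]$ does not change if $x$ and $t$ are multiplied by the same scalar. So the cone is described by a morphism
\[
f\colon\Tot(\nu^*L)\to X,\qquad f(p,x,t)=[\varphi_{p,x}(1,t)],
\]
which restricts to $\nu$ on the zero section. The derivative of $f$ along the fibers is a homomorphism $\nu^*L\to\nu^*N$. In other words, \textit{the leading terms of a cone form a regular section of $\nu^*\h_Z$}.

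\begin{lem}\label{lem.descent}
Let $C\subset Z$ be a twistor conic on which $\h_Z$ is trivial, and let $\nu\colon\Gamma\to C$ be finite. Then every cone over $\nu$ is pulled back from $C$, i.e.~$f$ factors through $\Tot(L_{|C})$.
\end{lem}
\begin{proof}
By the local model, $\Omega^1_{X|Z}$ is an extension of $\Omega^1_Z$ by $N^*$. So by \eqref{eqtn.conic} and the assumption, all summands of $(\Omega^1_X\otimes L)_{|C}$ have nonnegative degree. We may assume that $\nu$ is Galois, with group $\Pi$. Then
\[
H_j=\Hom(\nu^*\Omega^1_X,\nu^*L^{-j})
\]
vanishes for $j\ge2$. Every element of $H_1$ is pulled back from $C$, so $\Pi$ acts trivially on $H_1$.

Let $J$ be the ideal of the zero section. The morphisms $f\circ g$, for $g\in\Pi$, agree modulo $J$. Suppose that they agree modulo $J^j$. Modulo $J^{j+1}$, the difference between $f\circ g$ and $f$ is a derivation with values in $J^j/J^{j+1}=\nu^*L^{-j}$, i.e.~an element $\delta(g)\in H_j$. The map $\delta$ is a cocycle for a trivial action. Thus it is a homomorphism from a finite group to a complex vector space, and $\delta=0$. By induction $f\circ g=f$ to all orders, hence everywhere.
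\end{proof}

\section{Fano contact varieties with a secant line}

\subsection{Statement of the results}
We will prove the following two theorems.

\begin{thm}\label{thm.main}
Let $X$ be a Fano contact variety containing a secant line. Then there exist a semisimple Lie algebra $\g$ with at most two simple factors, orthogonal long roots $\alpha,\beta$ of $\g$, a finite \'etale cover $\widetilde O$ of the orbit $O$ of $e_\alpha+e_\beta$, and a finite quasi-\'etale morphism
\[
\Proj\C[\widetilde O]\longrightarrow X
\]
which preserves the contact structures. Here $\C[\widetilde O]$ is graded so that the linear functions on $\g$ have degree one.
\end{thm}

Nothing is assumed here about the components of $X_{sing}$ which the line does not meet.

\begin{thm}\label{thm.list}
Let $X$ be a singular Fano contact variety such that every component of $X_{sing}$ is ordinary and not of type $C$. Then $X$ contains a secant line if and only if it is one of the varieties of Example~\ref{exa.list}.
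\end{thm}

By \cite[Thm~3.10]{Smi22}, the only singular Fano contact threefold is the projectivized nilpotent cone of $\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$, and both theorems hold for it. So we may assume $m\ge3$.

\begin{set}\label{set.main}
$X$ is a Fano contact variety with $m\ge3$ and with a secant line meeting $Z_+$ and $Z_-$. The numbers $c_\pm,d_\pm$ and the divisors $E_\pm$ refer to these components. We put $\g_\pm=H^0(Z_\pm,L)$, so that $Z_\pm^\bullet=\Omin(\g_\pm)$, and denote the simply connected groups by $G_\pm$.

Let $U$ be the smooth locus of the blow-up of $Z_+\cup Z_-$. Parametrized secant lines form a $\C^*$-bundle over an open subset of the space of morphisms $\p^1\to U$ sending $[1:0]$ into $E_+$ and $[0:1]$ into $E_-$. We fix an irreducible component $\Lambda$ of this bundle, with the reduced structure. Finally, $W\subset Z_+^\bullet\times Z_-^\bullet$ is the closure of the image of $(x_+,x_-)\colon\Lambda\to Z_+^\bullet\times Z_-^\bullet$.
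\end{set}

\subsection{Interpolation along secant lines}

\begin{prop}\label{prop.lagrangian}
Notation as in Setting~\ref{set.main}.
\begin{enumerate}
\item $\Lambda\to W$ is quasi-finite, and $\dim\Lambda=m+d_++d_-$.
\item $y\colon\Lambda\to X^\bullet$ is dominant and $W$ is coisotropic. At a general point, the identification $T\Lambda=TW$ takes $\ker dy$ to the symplectic orthogonal $TW^\perp$.
\item $(x_+,s)$ maps $\Lambda$ dominantly to the bundle of minimal orbits over $Z_+^\bullet$. On a general fiber of $W\to Z_+^\bullet$, the form $\omega$ of $Z_-^\bullet$ has generic rank $2c_+$.
\end{enumerate}
\end{prop}
\begin{proof}
Lines cannot break, since $L$ is an ample line bundle. So by bend and break \cite[II.5]{Kol96} only finitely many lines pass through two distinct points of $X$, and $\Lambda\to W$ is quasi-finite.

A secant line has anticanonical degree $m-(c_+-1)-(c_--1)$ on $U$. We use the lower bound for the dimension of the space of morphisms \cite[II.1.2]{Kol96}, subtract two for the incidence conditions and add one for the $\C^*$-bundle:
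\[
\dim\Lambda\ge(m-c_+-c_-+2)+(2m-1)-2+1=m+d_++d_-.
\]
At a general point, $T\Lambda$ embeds in $T_yX^\bullet\oplus T_{x_+}Z_+^\bullet\oplus T_{x_-}Z_-^\bullet$. By Lemma~\ref{lem.forms} it is isotropic for the form $(-\omega)\oplus\omega\oplus\omega$, so by the inequality it is Lagrangian. This proves (1).

For a Lagrangian subspace of a sum of two symplectic spaces, its projection to either summand is the orthogonal of its intersection with that summand. By quasi-finiteness $T\Lambda\cap T_yX^\bullet=0$, so $dy$ is surjective. The same rule for the other summand gives $TW^\perp=\ker dy\subset TW$. This proves (2).

By (2), a general member of $\Lambda$ is a free curve on $U$ \cite[II.3.10]{Kol96}. We may therefore move the image of $[1:0]$ to a general point of $E_+$, and then restore the condition at $[0:1]$ by a reparametrization. As $E_+$ is the projectivized normal cone and $s$ can be rescaled, $(x_+,s)$ is dominant. The rank is now given by the second formula of Lemma~\ref{lem.forms}.
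\end{proof}

The normalized space of lines on $X$ is projective and carries a universal $\p^1$-bundle \cite[II.2]{Kol96}. Let $B$ be the normalization of the closure of the image of $\Lambda$ in the fiber square of this bundle. We obtain a $\p^1$-bundle $\pi\colon\cU\to B$ with two distinct sections $\sigma_\pm$, and a surjective morphism $e\colon\cU\to X$ with $e(\sigma_\pm)\subset Z_\pm$. Put
\[
Y=\Spec\bigoplus_{k\ge0}H^0(X,L^k),\qquad
\widehat Y=\Spec\bigoplus_{k\ge0}H^0(\cU,e^*L^k).
\]
Thus $\widehat Y$ is the cone over the Stein factorization of $e$. It is normal and finite over $Y$. The variety $\Lambda$ is birational to the $\C^*$-bundle $\cU\times_XX^\bullet$. So $y$ lifts to a map $\hat y\colon\Lambda\to\widehat Y$ with irreducible general fiber.

We now define $\g$ by distinguishing two cases.
\begin{enumerate}
\item[(I)] The sections $\sigma_+$ and $\sigma_-$ are disjoint. We put $\g=\g_+\oplus\g_-$.
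\item[(II)] They meet. Then $Z_+=Z_-$, and we denote this variety by $Z$. We put $\g=\g_+=\g_-$, acting diagonally.
\end{enumerate}
In both cases the simply connected group $G$ of $\g$ acts on $Z_+^\bullet\times Z_-^\bullet$ with moment map $x_++x_-\in\g$.

\begin{prop}\label{prop.interpolation}
There is a morphism $\mu\colon\widehat Y\to\g$, homogeneous of degree one, such that $\mu\circ\hat y=x_++x_-$. The variety $W$ is $G$-invariant.
\end{prop}
\begin{proof}
An element $a\in\g$ defines a section of $e^*L$ on the divisor $\sigma_++\sigma_-$. In case (I) this is clear. In case (II) the divisor is a generically reduced Cartier divisor on a normal variety, so it is reduced. Hence $e$ maps it to $Z$ as a scheme, and we pull back $a\in H^0(Z,L)$.

The bundle $e^*L(-\sigma_+-\sigma_-)$ has degree $-1$ on the fibers of $\pi$, so it has no cohomology. Therefore our section extends uniquely to $\cU$, and it gives a function $\mu_a$ of degree one on $\widehat Y$. This function is linear on each parametrized line, so $\mu_a(\hat y)=\langle a,x_++x_-\rangle$.

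Since $\widehat Y\to Y$ is finite, the differential of $\langle a,x_++x_-\rangle$ vanishes on $\ker dy=TW^\perp$ at a general point. This says that its Hamiltonian vector field is tangent to $W$.
\end{proof}

The variety $W$ is also invariant under rescaling $x_+$ and $x_-$ separately. By the Bruhat decomposition, its image in $Z_+\times Z_-$ is therefore the closure of the orbit of $([e_\alpha],[e_\beta])$ for some long roots $\alpha,\beta$ of $\g$. If these roots are linearly independent, then $G\cdot(e_\alpha,e_\beta)$ is open in $W$. The kernel of the differential of a moment map is the orthogonal of the orbit, so in that case
\begin{equation}\label{eqtn.kernels}
\ker dy=TW^\perp=\ker d(x_++x_-)
\end{equation}
at a general point of $\Lambda$.

\begin{prop}\label{prop.position}
Either $\alpha$ and $\beta$ are orthogonal, or we are in case \textup{(II)} and $\beta=-\alpha$.
\end{prop}
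\begin{proof}
In case (I) the roots belong to different factors. Consider case (II), and write $c,d$ for $c_\pm,d_\pm$. We have $\beta\ne\alpha$, because the two singular points of a secant line are distinct. It remains to exclude $\langle\beta,\alpha^\vee\rangle=\pm1$. Let $P$ be the stabilizer of $[e_\alpha]$, with Lie algebra $\mathfrak p$ and nilradical $\mathfrak u=\mathfrak p^\perp$. By Proposition~\ref{prop.lagrangian}, $\omega$ has rank $2c>0$ on $P\cdot e_\beta$.

If $\langle\beta,\alpha^\vee\rangle=1$, then $e_\beta\in\mathfrak u$. So $P\cdot e_\beta$ is isotropic, a contradiction.

Suppose that $\langle\beta,\alpha^\vee\rangle=-1$. The symplectic orthogonal of $[\mathfrak p,e_\beta]$ is $[\g,e_\beta]\cap\mathfrak u$. It is spanned by the root vectors whose roots pair positively with both $\alpha^\vee$ and $\beta^\vee$, and the only such root is $\alpha+\beta$. Hence $P\cdot e_\beta$ is a hypersurface in $Z^\bullet$, and
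\begin{equation}\label{eqtn.cd}
c=d-1.
\end{equation}

Take a general member of $\Lambda$, and put $z=[x_-,x_+]\in\g$. The one-parameter group generated by $x_++x_-$ moves the pair $(x_+,x_-)$ along the curve $(x_++tz,\,x_--tz)$. Lift this curve to $\Lambda$ through our member. By \eqref{eqtn.kernels}, $y$ is constant on the lift. Completing the lift in $B$, we get a cone with vertex $y$ over a finite morphism $\nu\colon\Gamma\to\ell$, where $\ell\subset Z$ is the line spanned by $x_+$ and $z$. The vertex section is disjoint from $\sigma_\pm$, because $[y]$ is a smooth point of $X$. Replacing $x_-$ by $y$ in the parametrization does not change the leading term, since $\varphi(1+t,t)$ and $\varphi(1,t)$ have the same derivative modulo $TZ^\bullet$.

In $\Tot(\nu^*L)$ the section $\sigma_-$ is represented by the pair $(x_++tz,-1)$. As $t\to\infty$ it tends to the zero section $\sigma_+$. Both sections are mapped into $Z$, so the section of $\nu^*\h_Z$ formed by the leading terms has a zero. Consequently it takes values in the sum $\mathfrak n_\ell$ of the summands of positive degree of $\h_{Z|\ell}$.

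The bracket of two summands of degrees $i$ and $j$ lies in the summands of degree at least $i+j$. So each fiber of $\mathfrak n_\ell$ is a subalgebra consisting of nilpotent elements. It lies in the nilradical of a Borel subalgebra, and hence it meets the minimal orbit in dimension at most $c$. The lines $\ell$ through $[x_+]$ form a family of dimension $d-2$. On the other hand, for general $x_+$ the leading terms are dense in the minimal orbit. Thus $2c\le c+d-2$, which contradicts \eqref{eqtn.cd}.
\end{proof}

\subsection{Absence of ramification}
We treat the remaining possibilities together. In case (I), and when $\beta=-\alpha$, we have $W=Z_+^\bullet\times Z_-^\bullet$, and we put $G'=G_+\times G_-$ and $V=Z_+\times Z_-$. Otherwise we put $G'=G$ and $V=G\cdot([e_\alpha],[e_\beta])$. In every case
\[
V=G'\cdot w,\qquad w=([e_\gamma],[e_\delta]),
\]
for orthogonal long roots $\gamma,\delta$ of $G'$.

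Let $V^\circ\subset V$ be the set of pairs of distinct points of $X$. Its complement is either empty or the diagonal of $V=Z_+\times Z_+$. In the latter case $m=2d_+$ by Proposition~\ref{prop.lagrangian}, so $d_+\ge2$ and the complement has codimension at least three. Let $B^\circ\subset B$ be the preimage of $V^\circ$. By bend and break, $B^\circ\to V^\circ$ is finite.

\begin{prop}\label{prop.etale}
The morphism $B^\circ\to V^\circ$ is \'etale.
\end{prop}
\begin{proof}
Let $C=\SL_2(\gamma)\cdot[e_\gamma]$, and let $O'$ be the orbit of $e_\delta$ under the centralizer of $\gamma^\vee$ in $G'$. The group $\SL_2(\gamma)$ fixes $O'$ pointwise, so $C\times\p(O')\subset V$. The fiber of $W$ over $e_\gamma$ is the closure of the orbit of $e_\delta$ under the stabilizer of $[e_\gamma]$. On this orbit $\omega$ is pulled back from $O'$ by the projection to the Levi factor. So Proposition~\ref{prop.lagrangian} gives $\dim O'=2c_+$.

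We first show that $\h_{Z_+}$ is trivial on $gC$ for general $g\in G'$. For general $v\in gO'$, the curve $gC\times\{[v]\}$ lies in $V^\circ$, and its general point is a general point of $V$. The normalization of any component of its preimage in $B^\circ$ is the base of a cone with vertex $v$ over a finite morphism $\nu\colon\Gamma\to gC$. The leading terms of this cone form a section of $\nu^*\h_{Z_+}$. They are therefore killed by every quotient line bundle of $\h_{Z_+|gC}$ of negative degree.

Now fix a general $x_+$ over $gC$ and let $v$ vary. By Lemma~\ref{lem.forms}, a local branch of the map $v\mapsto s$ pulls $\omega$ back to the symplectic form of $gO'$. Since $\dim O'=2c_+$, its image is open in the minimal orbit, so it spans the fiber of $\h_{Z_+}$. Hence $\h_{Z_+|gC}$ has no summand of negative degree. It has degree zero, so it is trivial.

By Lemma~\ref{lem.descent}, the pointed line over $p\in\Gamma$ depends only on $\nu(p)$. A general point of $B$ is determined by its pointed line, so $\nu$ is an isomorphism. We have shown that over a general translate of the curve $\SL_2(\gamma)\cdot w$, every component of the preimage in $B^\circ$ has degree one. By symmetry the same holds for $\SL_2(\delta)\cdot w$.

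Suppose that $B^\circ\to V^\circ$ is branched along a prime divisor, with closure $D\subset V$. By Kleiman's theorem \cite{Kle74}, a general translate of either curve meets $D$ transversally and at general points of $D$, if at all. Over such a point some component of the preimage would be ramified. So general translates are disjoint from $D$. The curves are complete and $V$ is smooth, so all translates have intersection number zero with $D$. Thus every translate which meets $D$ is contained in $D$.

It remains to see that chains of these translates connect any two points of $V$. The elements $g\in G'$ such that $gw$ is connected to $w$ form a subgroup $K$. It contains $\SL_2(\gamma)$, $\SL_2(\delta)$ and the stabilizer of $w$. The stabilizer contains the root subgroups of all roots which pair nonnegatively with $\gamma^\vee$ and $\delta^\vee$. Every root is moved to such a root by the two commuting reflections in $\gamma$ and $\delta$, and these reflections have representatives in $K$. Hence $K=G'$, which forces $D=V$, a contradiction. We conclude by purity of the branch locus.
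\end{proof}

If $V=Z_+\times Z_-$, then $V^\circ$ is simply connected, so $B^\circ=V^\circ$. In this case $y$ is a regular function of $(x_+,x_-)$ outside a subset of codimension at least two. By normality it extends to a morphism
\begin{equation}\label{eqtn.psi}
\Psi\colon\overline{\Omin(\g_+)}\times\overline{\Omin(\g_-)}\to Y,
\end{equation}
and the same holds for $\hat y$.

\begin{prop}\label{prop.orthogonal}
The roots $\alpha$ and $\beta$ are orthogonal.
\end{prop}
\begin{proof}
Otherwise we are in case (II) with $\beta=-\alpha$, and we have the morphism \eqref{eqtn.psi}. It satisfies $\Psi(x_+,0)=x_+$. Differentiating $\Psi(x_+,tx_-)$ at $t=0$, we define the leading term $s(x_+,x_-)$ for all pairs in $Z^\bullet\times Z^\bullet$. For each $x_-$ this gives a global section $s(\cdot,x_-)$ of $\h_Z$. By Proposition~\ref{prop.lagrangian} these sections generate $\h_Z$ at a general point. As $\det\h_Z$ is trivial, the bundle $\h_Z$ is trivial and the sections are constant.

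Take general points of $B$ converging to a point over which $\sigma_+$ and $\sigma_-$ meet. In a local trivialization of $(\cU,e^*L)$ they give parametrized lines $\varphi_i\to\varphi$, with marked vectors $a_i,b_i\in\C^2$ tending to the same vector $a\ne0$. We have $\Psi(\varphi_i(a_i),t\varphi_i(b_i))=\varphi_i(a_i+tb_i)$. For $x=\varphi(a)$ we get in the limit $\Psi(x,tx)=(1+t)x$. Hence $s(x,x)=0$, and so $s(\cdot,x)$ vanishes identically.

Let $C\subset Z$ be a general twistor conic. It avoids $[x]$, so $C\times\{[x]\}\subset B^\circ$ defines a cone $f\colon\Tot(L_{|C})\to X$ with vertex $x$. If the image of $f$ is not contained in $Z$, let $j$ be the order of vanishing of $f^*I$ along the zero section. We get a nonzero homomorphism $N^*_{|C}\to L^{-j}_{|C}$, and $j\ge2$ because the leading terms vanish. This is impossible, since $N^*_{|C}$ is a sum of copies of $L^{-1}_{|C}$. So $[x]$ is joined to a general point of $Z$ by a line contained in $Z$. But the lines of $Z$ through a point sweep out a variety of dimension at most $d-1<\dim Z$.
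\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Proposition~\ref{prop.orthogonal} the roots $\alpha,\beta$ are orthogonal. Let $O$ be the orbit of $e_\alpha+e_\beta$ and let $S\subset G$ be the stabilizer of this element. We claim that $\hat y$ induces a dominant morphism $\widetilde O\to\widehat Y$ for some finite \'etale cover $\widetilde O$ of $O$.

In case (I) we take $\widetilde O=O=Z_+^\bullet\times Z_-^\bullet$ and use \eqref{eqtn.psi}. In case (II), let $\Lambda^\circ$ be the variety of parametrizations of the pointed lines of $B^\circ$. By Proposition~\ref{prop.etale} it is a connected finite \'etale cover of $G\cdot(e_\alpha,e_\beta)$. Since $G$ is simply connected, $\Lambda^\circ=G/H$ for a subgroup $H\subset S$. Put $\widetilde O=G/HS^0$, where $S^0$ is the identity component of $S$. The morphism $\Lambda^\circ\to\widetilde O$ is smooth and surjective with connected fibers. By \eqref{eqtn.kernels}, $\hat y$ is constant on these fibers, which proves the claim.

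The composition of $\widetilde O\to\widehat Y$ with $\mu$ is the covering map to $O$, so $\widetilde O\to\widehat Y$ is generically finite. The general fiber of $\hat y$ is irreducible, so it is birational. We obtain inclusions
\[
\C[\overline O]\subset\C[\widehat Y]\subset\C[\widetilde O].
\]
The boundary of $O$ has codimension at least two in $\overline O$, so the last ring is finite over the first. The middle ring is normal and has the same fraction field as the last. Hence $\widehat Y=\Spec\C[\widetilde O]$.

On the orbit $G\cdot(e_\alpha,e_\beta)$, the form $x_+^*\omega+x_-^*\omega$ is the pullback of the Kostant--Kirillov form of $O$ under the moment map. By Lemma~\ref{lem.forms}, the finite graded morphism $\widehat Y\to Y$ therefore preserves the symplectic forms. In particular it is \'etale at every point of $\widetilde O$ lying over the smooth locus of $Y$, so it is quasi-\'etale. Passing to $\Proj$ gives the theorem.
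\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.list}]
One implication is Example~\ref{exa.list}. For the other, consider the morphism $\widehat X=\Proj\C[\widetilde O]\to X$ just constructed. Minimal orbits outside type $C$ are simply connected, so the smooth locus of $X^\bullet$ has trivial local fundamental group at every point of $X^\bullet$. Hence this quasi-\'etale morphism is \'etale. Both varieties are Fano with canonical singularities, so $\chi(\cO_{\widehat X})=\chi(\cO_X)=1$ by Kawamata--Viehweg vanishing. It follows that $\widehat X=X$.

In case (I), $X$ is the join of the adjoint varieties of $\g_+$ and $\g_-$. Its singularities have types $\g_-$ and $\g_+$, so we are in the first row of the table.

In case (II), let $\mathfrak l$ be the simple factor of the centralizer of $\alpha^\vee$ which contains $e_\beta$. The transversal slice of $\overline O$ along $\Omin(\g)$ is $\overline{\Omin(\mathfrak l)}$ \cite{KP81,KP82,FJLS17}. The transversal singularity of $X$ along $Z$ is a quasi-\'etale cover of this slice, so $\mathfrak l$ is not of type $C$. The semisimple part of the centralizer is $\mathfrak{sl}(n-2)$ for $\mathfrak{sl}(n)$, it is $\mathfrak{sl}(2)\oplus\mathfrak{so}(n-4)$ for $\mathfrak{so}(n)$, and it has type $A_5$, $D_6$, $E_7$ for $E_6$, $E_7$, $E_8$. For the remaining simple Lie algebras it has type $C$. So $O$ appears in one of the last three rows of the table. These orbits are simply connected \cite[Cor.~6.1.6 and Section~8.4]{CM93}, hence $\widetilde O=O$.
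\end{proof}

We finish with a condition which produces a secant line and involves only the first order neighborhood of the singular locus.

\begin{cor}\label{cor.local}
Let $X$ be a Fano contact variety and $Z$ an ordinary component of $X_{sing}$, with normal bundle $N$. Suppose that for one line $\ell\subset Z$ the bundle $N_{|\ell}$ is nef and is not a sum of copies of $\cO(1)$. Then the conclusion of Theorem~\ref{thm.main} holds for $X$. If moreover all components of $X_{sing}$ are ordinary and not of type $C$, then $X$ belongs to one of the last three rows of Example~\ref{exa.list}.
\end{cor}
\begin{proof}
By Grothendieck's theorem on principal bundles over $\p^1$, the Lie algebra bundle $\h_{Z|\ell}$ has the form $\bigoplus_j\h_j\otimes\cO(j)$ for a grading of $\h$. The assumption says that $\h=\h_{-1}\oplus\h_0\oplus\h_1$ with $\h_1\ne0$. A highest root vector $v\in\h_1$ spans a subbundle $\cO(2)\subset N_{|\ell}$ contained in the normal cone. It gives a curve $\tilde\ell\subset E$ which maps isomorphically onto $\ell$ and has $E\cdot\tilde\ell=2$.

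Since $[\h,v]\subset\h_0\oplus\h_1$, the summands of the relative tangent bundle of $E\to Z$ along $\tilde\ell$ have degrees $-1$ and $0$. The bundle $TZ_{|\ell}$ is globally generated. Hence $H^1(\tilde\ell,TE)=0$. So the deformations of $\tilde\ell$ in the blow-up are unobstructed, and they induce every section of $\cO(E)_{|\tilde\ell}=\cO(2)$. Choose a deformation which induces a section with two distinct zeros. Its nearby members meet $E$ transversally in two points, close to these zeros, and their images in $X$ are secant lines. Now apply Theorems~\ref{thm.main} and~\ref{thm.list}. Joins are excluded, because for them $N$ is a sum of copies of $L$.
\end{proof}

\end{document}
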